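# Õ(n + poly(h)·k²)-time Algorithm for Bounded Tree Edit Distance of Forests of Height h

Claude

*Autonomous unpublished manuscript*

## Abstract

Two strings of length $n$ at edit distance at most $k$ can be compared in $O(n+k^2)$ time, which is optimal under the Strong Exponential Time Hypothesis (SETH). For trees, the first $\tilde O(n+\mathrm{poly}(k))$-time algorithm is due to Das, Gilbert, Hajiaghayi, Kociumaka, Saha, and Saleh (FOCS'22). The exponent of $k$ has since been lowered from 15 to 6 (Kociumaka and Shahali; ESA'25), and no better exponent was known for trees of constant height.

We show that any gap between strings and trees must come from the height. We compute the tree edit distance of forests of height $h$ deterministically in $\tilde O(n+h^8k^2)$ time. For polylogarithmic height, which includes all balanced trees, this is $\tilde O(n+k^2)$ and matches the lower bound for strings. For constant height, we obtain exactly $O(n+k^2)$.

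## 1 Introduction

*Tree edit distance* is the least number of node insertions, deletions, and relabelings that turn one ordered labeled forest into another. It is a standard way to compare XML and JSON documents, syntax trees, and RNA structures. String edit distance is the special case in which every node is a root.

Tai [Tai79] gave the first polynomial-time algorithm. Later work reached $O(n^4)$ [ZS89] and $O(n^3)$ [DMRW10]. Mao [Mao21] obtained a subcubic bound, and the current record is $\tilde O(n^{(3+\omega)/2})$ [NPS+25], where $\omega$ is the matrix multiplication exponent. For approximate, sublinear, and dynamic algorithms, see [HKNS26].

When the distance is at most $k$, strings can be compared in $O(n+k^2)$ time [Mye86, LV88], and SETH rules out $O(n+k^{2-\varepsilon})$ [BI18]. Shasha and Zhang [SZ90] carried the underlying diagonal technique over to trees, but their running time retains a factor of $nk^2$. So do the bounds $O(nk^3)$ of Touzet [Tou05] and $\tilde O(nk^2)$ of Akmal and Jin [AJ21].

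Das, Gilbert, Hajiaghayi, Kociumaka, Saha, and Saleh [DGH+22] separated $n$ from $k$ with an $\tilde O(n+k^{15})$-time algorithm and asked how far the exponent can be reduced. It was lowered to 7 in [DGH+23] and to 6 by Kociumaka and Shahali [KS25]. For the related Dyck edit distance, di Gravina [dG26] recently reached exponent 3.

The height $h$ is a classical second parameter, because large documents and search trees are usually shallow. The algorithm of Zhang and Shasha [ZS89] takes $O(n^2h^2)$ time, and [CGMW22] studies the dependence on $h$ for weighted costs. An $\tilde O(n+h^2k^7)$-time algorithm for shallow forests is the core subroutine of [DGH+22]. To our knowledge, no bound better than $\tilde O(n+k^6)$ of this form was known even for constant height, although height 1 admits $O(n+k^2)$.

### Our Results

Let $\mathsf{ted}_{\le k}(F,G)$ be the tree edit distance if it is at most $k$, and $\infty$ otherwise.

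**Theorem 1.1.** *There is a deterministic algorithm that, given an integer $k\ge1$ and forests $F,G$ of total size $n$ and height at most $h$, computes $\mathsf{ted}_{\le k}(F,G)$ in $O(n\log n+h^8k^2\log^3 n)$ time.*

For $h=k^{o(1)}$, the exponent of $k$ is 2, which is optimal under SETH. On forests of polylogarithmic height, near-linear time now extends from $k\le n^{1/6}$ to $k\le n^{1/2}$, the same range as for strings. A simpler algorithm avoids all logarithmic factors when the height is constant.

**Theorem 1.2.** *In the same setting, $\mathsf{ted}_{\le k}(F,G)$ can be computed deterministically in $O(n+9^hk^2)$ time.*

We do not settle the exponent for forests of arbitrary height. Theorem 1.1 improves on [KS25] only for $h$ up to about $\sqrt k$. Removing the dependence on $h$ altogether would give a near-quadratic algorithm for unrestricted tree edit distance, which is not known.

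## 2 Technical Overview

Number the nodes in postorder, and let $P(x,y)$ be the distance between the first $x$ nodes of $F$ and the first $y$ nodes of $G$. As in [LV88, SZ90], this table is monotone along diagonals, so its entries up to $k$ are described by $O(k^2)$ furthest-reaching points. Advancing past a pair $(u,v)$ of different subtrees requires their distance. This is a recursive instance, which we call a *box*. Its *excess* is its distance minus the difference $|\delta|$ of the two sizes.

**Waves.** Solving a box up to excess $e$ takes about $(|\delta|+e)e$ furthest-reaching points. Equally many points of the calling computation get stuck inside that box. This pays for the recursion, at the loss of a constant factor per level, and gives Theorem 1.2. The rest of the paper removes the exponential loss.

**Boxes of large excess.** An optimal alignment is almost optimal on each of its prefixes: we can replace a prefix by a better one at the price of dropping at most $h$ pairs of ancestors. Hence, at any depth of the recursion, the top-level table $P$ predicts the budget that a box needs, up to an additive $2h$. All boxes of excess above $4h$ can therefore be charged directly to the $O(k^2)$ points of $P$, and nothing compounds.

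**Boxes of small excess.** The remaining boxes are instances of tree inclusion with $O(h)$ errors. We solve them greedily, in the spirit of [KM95], and memoize by content. This is efficient if the parenthesis strings consist of few fragments, each copied from a nearby place. Gorbachev and Kociumaka [GK25] exploit compressibility in a similar way for weighted string edit distance.

**Making the input repetitive.** Two cheap alignments can stay apart only where the input resembles a shifted copy of itself [KPS21, CKW23]. We compute an $O(h)$-approximate alignment and keep only the self-similar regions around its edits. An optimal alignment agrees with it everywhere else, so we replace the rest by trivial gadgets.

## 3 Preliminaries

We use the word RAM with polynomially bounded integer labels, and we assume $1\le h,k\le n$. The bracket $[\,\cdot\,]$ equals 1 if the enclosed condition holds and 0 otherwise.

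### 3.1 Strings

We write $X[i..j)$ for the fragment $X[i]\cdots X[j-1]$. A *path* for strings $X,Y$ leads from $(0,0)$ to $(|X|,|Y|)$ by steps $(1,0)$, $(0,1)$, and $(1,1)$. A diagonal step from $(i,j)$ is a *match* if $X[i]=Y[j]$. All other steps are *edits*, and the cost of a path is its number of edits. We use three standard tools.

- After $O(n)$ preprocessing, the longest common prefix of two suffixes, or the longest common suffix of two prefixes, is found in $O(1)$ time [KSB06, BF00]. We call these *LCE queries*.
- After $O(n\log n)$ preprocessing, any fragment receives in $O(1)$ time a constant-size *name*, with equal names exactly for equal strings [KMR72].
- In $O(n+k^2)$ time, one can find a cheapest path or report that its cost exceeds $k$ [LV88].

A *$t$-phrase* of $X$ is either a single character or a fragment $X[a..b)$ equal to $X[a-o..b-o)$ for some *offset* $1\le o\le\min(t,a)$. A fragment is *$t$-repetitive* if it is a concatenation of at most $t$ many $t$-phrases. Both properties pass to nonempty subfragments. Consequently, greedily taking longest phrases finds the longest $t$-repetitive fragment that starts, or ends, at a given position. This takes $O(t^2)$ LCE queries.

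### 3.2 Trees and Forests

The *height* of a forest is the largest number of nodes on a root-to-leaf path. We identify nodes with their postorder numbers $1,\dots,n_F$ and $1,\dots,n_G$. If the subtree of $u$ has $s(u)$ nodes, it occupies the interval $(u^-..u]$, where $u^-=u-s(u)$.

An *alignment* is a one-to-one set of node pairs that preserves both preorder and postorder, and hence also ancestry. Its cost is the number of unaligned nodes plus the number of aligned pairs with different labels. The least cost of an alignment equals $\mathsf{ted}(F,G)$ [Tai79].

For a *cell* $(x,y)\in[0..n_F]\times[0..n_G]$, let $P(x,y)$ be the distance between the forests formed by the first $x$ nodes of $F$ and the first $y$ nodes of $G$. The cell lies on *diagonal* $y-x$.

The *box* of a node pair $(u,v)$ is $(u^-..u]\times(v^-..v]$, and its *origin* is $(u^-,v^-)$. Every cell lies in at most $h^2$ boxes. When the pair is clear, we write $\delta=s(v)-s(u)$. Let $w(u,v)$ be $[\text{the labels of }u,v\text{ differ}]$ plus the distance between the forests of children of $u$ and $v$. If the two subtrees are different, then $w(u,v)\ge\max(1,|\delta|)$.

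**Fact 3.1** (cf. [ZS89, SZ90]).

1. $|P(x,y)-P(x',y')|\le|x-x'|+|y-y'|$.
2. $P(x-1,y-1)\le P(x,y)$.
3. $P(u,v)\le P(u^-,v^-)+w(u,v)$.

*Proof.* The first claim is the triangle inequality, and the third follows by joining two alignments. For the second, $x$ and $y$ are last in postorder, so they cannot both be aligned with other nodes. Removing both therefore does not increase the cost of an alignment. ∎

For an alignment $M$ and a pair $(u,v)\in M$, let $a_M(u,v)$ be the cost of $M$ restricted to the first $u$ and the first $v$ nodes. Let $w_M(u,v)\ge w(u,v)$ be its cost restricted to the two subtrees. The restriction of $M$ to the origin then costs $a_M(u,v)-w_M(u,v)$.

### 3.3 Parenthesis Representation of Forests

Let $X$ and $Y$ encode $F$ and $G$, with each node $u$ represented by two labeled parentheses at positions $\mathsf{op}(u)<\mathsf{cl}(u)$. We have $\mathsf{op}(u)=2u^-+(\text{number of proper ancestors of }u)$. A node *straddles* position $i$ if $\mathsf{op}(u)<i\le\mathsf{cl}(u)$. At most $h$ nodes straddle any position.

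A set of node pairs is an alignment exactly when the corresponding pairs of parentheses do not cross. An alignment of cost $c$ thus extends to a path of cost $2c$ whose diagonal steps are these pairs of parentheses.

Two subtrees are identical exactly when the suffixes at their opening parentheses share a prefix as long as the first encoding. One scan of a suffix array therefore assigns identifiers to subtrees in $O(n)$ time. We prepare LCE queries on the postorder sequences of these identifiers.

## 4 Waves on Forests

A *domain* is a finite set $\Omega$ of pairs $(c,d)$ with $|d|\le c$ that is closed in the following sense: if $(c,d)\in\Omega$, $|d'|\le c'$, and $c'+|d-d'|\le c$, then $(c',d')\in\Omega$. We use the triangle $\Omega_k=\{(c,d):|d|\le c\le k\}$ and, as in [WMMM90], the diamond

$$\Omega(\delta,\beta)=\{(c,d):|d|\le c\le\beta-|d-\delta|\},\qquad |\Omega(\delta,\beta)|\le(\beta+1)(\beta-|\delta|+1).$$

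The procedure below computes a number $r(c,d)$ for each $(c,d)\in\Omega$, in increasing order of $c$. The pairs with a given $c$ form *wave $c$*. A cell $(x,y)$ is *reached at cost $j$* if $(j,y-x)\in\Omega$ and $r(j,y-x)\ge x$. The procedure uses an oracle that answers a *query* $(u,v)$ with some $\tilde w\ge w(u,v)$, possibly $\infty$.

> **Waves$(F,G,\Omega)$**, processing $(c,d)$:
>
> 1. Set $x$ to the largest of $r(c-1,d)$, $r(c-1,d-1)$, and $r(c-1,d+1)+1$, among those that are defined. For $c=0$, set $x=0$.
> 2. Repeat the following with $(u,v)=(x+1,x+1+d)$.
>    - If $u>n_F$ or $v>n_G$, stop.
>    - If the subtrees of $u$ and $v$ are identical, advance $x$ past all consecutive such cells with one LCE query.
>    - Otherwise, stop unless $(u^-,v^-)$ is reached at cost $c-\max(1,|\delta|)$. If it is, query $(u,v)$. Set $x=u$ if $(u^-,v^-)$ is reached at cost $c-\tilde w$, and stop if not.
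> 3. Set $r(c,d)=x$.

Suppose that $(c_1,d_1)\ne(c_2,d_2)$ belong to $\Omega$ and $c_1+|d_2-d_1|\le c_2$. Iterating Step 1 shows that

$$\text{the value of }x\text{ after Step 1 for }(c_2,d_2)\text{ is at least } r(c_1,d_1)+\max(0,d_1-d_2).\tag{1}$$

In particular, $r(c,d)\ge\max(0,-d)$.

**Lemma 4.1.**

1. *If a cell $(x,y)$ is reached at cost $c$, then $P(x,y)\le c$.*
2. *Let $M$ be an alignment of the first $x$ and the first $y$ nodes, of cost $c$, with $(c,y-x)\in\Omega$. Suppose that every query for a pair $(u,v)\in M$ made in wave $a_M(u,v)$ gets an answer at most $w_M(u,v)$. Then $(x,y)$ is reached at cost $c$.*

*Proof.* For the first claim, use induction on $c$. A cell covered by Step 1 either has a zero coordinate, so that $P=|d|\le c$, or is equal or adjacent to a cell reached at cost $c-1$. Step 2 is justified by Fact 3.1(2) and (3). For identical subtrees, these give $P(u,v)\le P(u^-,v^-)\le P(u-1,v-1)$.

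For the second claim, use induction on $x+y$, and put $d=y-x$. The case $xy=0$ follows from $r(c,d)\ge\max(0,-d)$. If $x$ or $y$ is unaligned, remove it and apply Step 1.

Otherwise, $(x,y)\in M$. Induction for $M\setminus\{(x,y)\}$ gives $r(c,d)\ge x-1$. Suppose that equality holds. Then Step 2 stopped at $(x,y)$, so the two subtrees differ and $w_M(x,y)\ge\max(1,|\delta|)$. By induction, the origin is reached at cost $c-w_M(x,y)$. Hence both tests in Step 2 succeed, a contradiction. ∎

The *blocking cell* of $(c,d)$ is $(r(c,d)+1,\,r(c,d)+1+d)$.

**Lemma 4.2.** *Suppose that $(u,v)$ is queried while processing $(c,d)$. Let $d_0=v^--u^-$, and let $c_0$ be the least cost at which the origin is reached. Then every $(c',d')\ne(c,d)$ with*

$$c_0+|d'-d_0|\le c'\le c-|d'-d|$$

*has its blocking cell in the box of $(u,v)$. Moreover, Waves queries each pair at most twice, makes $O(h^2|\Omega|)$ queries, and spends $O(1)$ time per query and per element of $\Omega$.*

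*Proof.* Two applications of (1) give

$$u^-+\max(0,d_0-d')\le r(c',d')\le u-1-\max(0,d'-d).$$

These inequalities place the blocking cell in the box.

Since $r(c,d)\ge u-1$, applying (1) through $(c+1,d+1)$ shows that waves $c+2$ and later start with $x\ge u$ on diagonal $d$. So the pair is queried at most twice.

Charge each query to $(c_0,d_0)$, whose blocking cell lies in the queried box. A cell lies in at most $h^2$ boxes, so there are at most $2h^2|\Omega|$ queries. Finally, each LCE step is followed by a query or a stop. ∎

**Proof of Theorem 1.2.** Run Waves on $\Omega_k$. Answer a query $(u,v)$ made at $(c,d)$ by running the same algorithm on the two forests of children, with domain $\Omega'=\Omega(\delta,c-c_0)$. Return $[\text{labels differ}]$ plus the least cost at which its last cell is reached.

By induction on the height, the answer equals $w(u,v)$ whenever $w(u,v)\le c-c_0$. The procedure therefore makes the same decisions as with an exact oracle, and it is correct by Lemma 4.1. A downward scan finds $c_0$ in $O(|\Omega'|)$ time. The running time is thus $O(n)$ plus the total size of all domains.

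The domain $\Omega'$ is a translate of the set in Lemma 4.2 together with $(c,d)$, and $|\Omega'|\ge2$. So at least $|\Omega'|/2$ elements of the caller's domain $\Omega$ are blocked in the box. Boxes whose two subtrees have prescribed heights are disjoint, and each is queried at most twice. Their domains hence have total size at most $4|\Omega|$.

Let $\tau(a,b)$ bound the total size of all domains, divided by $|\Omega|$, for forests of heights at most $a$ and $b$. By induction,

$$\tau(a,b)\le1+4\sum_{a'<a}\sum_{b'<b}\tau(a',b')\le1+(3^a-1)(3^b-1)\le3^{a+b}.\qquad∎$$

## 5 Reduction to Repetitive Forests

**Proposition 5.1.** *In $O(n+h^3k^2)$ time, we can either report that $\mathsf{ted}(F,G)>k$ or construct forests $F',G'$ with the following properties.*

- *They have height at most $h$ and total size $n+O(hk^2)$.*
- $\mathsf{ted}_{\le k}(F',G')=\mathsf{ted}_{\le k}(F,G)$.
- *Each of their encodings comes with a partition into $z=O(hk(h+\log k))$ many $W$-phrases, where $W=O(hk)$.*

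We first build a reference alignment. The loss of a factor $h$ between string and tree distances goes back to Akutsu [Aku06].

Compute a path for $X,Y$ of cost at most $2k$. If there is none, then $\mathsf{ted}(F,G)>k$. The matches of the path form at most $2k+1$ maximal stretches. Align every node of $F$ whose whole encoding lies in one stretch with its copy in $G$. Any other node has a parenthesis outside the stretches or straddles an endpoint of a stretch. The resulting alignment $A$ therefore costs $O(hk)$.

Fix a path for $A$, also denoted $A$, and let $K=O(hk)$ be its number of edits. Its maximal sequences of matches are called *runs*. Each run matches a sequence of whole subtrees with an identical sequence, and there are at most $K+1$ runs.

Let $O$ be an optimal alignment that shares as many pairs with $A$ as possible, and fix a path for it too. The next lemma is a variant of the greedy property from [DGH+22].

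**Lemma 5.2.** *Each run is either contained in $O$ or shares no vertex with $O$.*

*Proof.* Suppose that $O$ visits a vertex $(x,y)$ of the part of a run that matches a tree $T$ with its copy $T'$. Remove from $O$ all pairs involving $T$ or $T'$, and add the pairs of $A$ between $T$ and $T'$. Every remaining pair of parentheses precedes $(x,y)$ in both coordinates or follows it in both. It therefore precedes both trees or follows both, and the result is an alignment.

Consider the removed pairs of parentheses that precede $(x,y)$. Either all of them use $T$ or all of them use $T'$, since otherwise two would cross. Their number is thus at most the length of the part of $T$ before $x$, which equals that of $T'$ before $y$. The same argument applies after $(x,y)$.

So we removed no more node pairs than we added. Each removal costs at most 2 and each addition saves exactly 2, so the new alignment is optimal. It retains all pairs shared with $A$. By the choice of $O$, the pairs of $A$ between $T$ and $T'$ were already in $O$. Hence $O$ also visits the endpoints shared with the neighboring trees of the run, and the argument propagates. ∎

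**Lemma 5.3.** *Every run not contained in $O$ lies in a subpath of $A$ with $a\ge1$ edits whose projections to $X$ and to $Y$ are both $(4a+8h+1)$-repetitive.*

*Proof.* Take the last common vertex of $A$ and $O$ before the run and the first one after it. Let $A_J$ and $O_J$ be the two subpaths between these vertices. They share no other vertex. By Lemma 5.2, every run with a step in $A_J$ lies strictly inside $A_J$. Hence $A_J$ has $a\ge1$ edits, and each node aligned by $A$ has both or neither of its parentheses in $A_J$.

Replace $O_J$ by $A_J$ in $O$. At most $2h$ nodes of $F$ have exactly one parenthesis in this part. Unaligning their other parentheses costs at most $4h$ and yields the path of an alignment. Since $O$ is optimal, $O_J$ has at most $a+4h$ edits. The two subpaths thus have $t\le2a+4h$ edits together.

As the subpaths are internally disjoint, one of them stays to the right of the other. Whenever both match a position of $Y$, the right one matches it with some $X[i]$ and the left one with $X[i-o]$, where $1\le o\le t$. The edits cut the positions matched by both into at most $t+1$ stretches, and $o$ is constant on each. Every stretch gives a $t$-phrase of $X$, and at most $t$ positions of the projection remain uncovered. So the projection to $X$ is $(2t+1)$-repetitive. The argument for $Y$ is symmetric. ∎

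**Proof of Proposition 5.1.** Number the edits of $A$ from 1 to $K$. For each power of two $\Delta\le K$, put $t=8(\Delta+h)$, and consider each edit whose number is divisible by $\Delta$. From the first vertex of this edit, follow $A$ forward as long as both projections of the traversed part are $t$-repetitive, and do the same backward. Call the resulting subpath a *region*. Finding all regions takes $O(\sum_\Delta(K/\Delta)(\Delta+h)^2)=O(h^3k^2)$ time.

A run is *active* if it lies in some region. The subpath in Lemma 5.3 has $\Delta\le a<2\Delta$ for some $\Delta$. It contains an edit whose number is divisible by $\Delta$, and it lies in the region of that edit. Therefore, $O$ contains every inactive run.

In both forests, replace each inactive run by $k+1$ sibling leaves with a fresh label specific to that run. A similar gadget appears in [DGH+22]. The bounds on height and size are immediate.

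*The distance is preserved.* The alignment $O$ transfers to $F',G'$ at the same cost. Conversely, take an alignment of $F',G'$ of cost at most $k$. In each gadget, it aligns at least one leaf with a leaf of the corresponding gadget. Every aligned pair of parentheses outside the gadgets thus precedes both copies or follows both. We can remove all pairs involving gadget leaves and put back the original runs, perfectly matched. An original node that was aligned with a gadget leaf cost 1 before and costs 1 now, so the cost does not increase.

*The encodings have few phrases.* Trim each region so that it extends from the first to the last run it contains. Its projections then survive unchanged in the new encodings, and each consists of at most $2t$ many $t$-phrases. Turn the first $t$ characters of each projection into single-character phrases. The other phrases now have their sources inside the projection, so they remain phrases.

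The remaining characters belong to edits of $A$ or to gadgets, and a gadget needs three phrases. We have covered each encoding by

$$O\Big(K+\sum_\Delta\frac K\Delta(\Delta+h)\Big)=O(hk(h+\log k))$$

phrases with offsets $O(hk)$. Trimming the phrases turns the cover into a partition. ∎

From now on, $F,G,X,Y$ denote the outputs of Proposition 5.1. Increasing $W$ by a constant factor if necessary, we assume $W=\Theta(hk)$ and $W\ge3k+4$.

## 6 Block Hierarchy

We cut $Y$ into nested blocks so that most blocks repeat a nearby block. Letting the phrases guide the grouping is an idea of Jeż [Jeż16]. Let $L$ be the least integer with $8^L\ge2W$. A block is a *copy* if shifting it left by some positive amount $O(W)$ gives a block of the same level, with the same content and the same division into sub-blocks.

**Lemma 6.1.** *In $O(|Y|\log W)$ time, we can construct partitions of $Y$ at levels $0,\dots,L$, each refining the next, such that:*

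- *the blocks of level 0 are single characters;*
- *every block of level $t$ has length in $[8^t..3\cdot8^t)$, except that the last one may be shorter;*
- *at each level $t\ge1$, all but $O(z)$ blocks are copies.*

*Proof.* Let $B_t$ be the set of block endpoints at level $t$, and write $\ell=8^t$. For a phrase $Y[a..b)$ with offset $o$, let $o_t$ be the least number of the form $o\cdot8^j$, with $j\ge0$, that is at least $8\ell$. Then $o_{t-1}$ divides $o_t$, and either $o_t=o_{t-1}=o$ or $o_t<64\ell$. In particular, $o_t=O(W)$. We maintain the invariant

$$i\in B_t\iff i-o_t\in B_t\qquad\text{for all } i\in[a+90\ell..b-90\ell].\tag{2}$$

It holds trivially at level 0.

We build $B_t$ from left to right, starting at 0. A *plain step* from $i$ moves to the first element of $B_{t-1}$ that is at least $i+\ell$, or to $|Y|$ if there is none. Its length is less than $11\ell/8$.

We take a plain step unless $i\in[a+80\ell..b-80\ell]$ for some phrase. In that case, let $j\ge i+\ell$ be least with $j-o_t\in B_t$. Since $8\ell\le o_t\le i$, this refers only to the part already built, and $j<i+4\ell$. If $j<i+3\ell$, we move to $j$. Otherwise, we take a plain step.

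The position $j$ belongs to $B_{t-1}$. Indeed, $j-o_t\in B_{t-1}$, and the positions $j-o_t+o_{t-1},\dots,j-o_{t-1},j$ all lie in $[a+17\ell..b-76\ell]$, where (2) holds for level $t-1$. So the partitions are nested, and the lengths are as claimed.

To verify (2), assume that its range is nonempty. We enter $[a+80\ell..b-80\ell]$ at some $i<a+83\ell$. If we then take a plain step, the same $j$ is at a distance in $[\ell..3\ell)$ afterwards, so the next step moves to it. Thus, before $a+87\ell$, we arrive at a position $j$ with $j-o_t\in B_t$. From there until $b-80\ell$, every step reproduces the block located $o_t$ positions earlier. This proves (2).

A block inside $[a+90\ell..b-90\ell]$ is a copy with shift $o_t$. Its content repeats because $o_t$ is a multiple of $o$, and its sub-blocks repeat by (2) for level $t-1$. Only $O(1)$ blocks per phrase remain. ∎

We add a level $L+1$ whose blocks are the unions of two consecutive blocks of level $L$, or all of $Y$ if there is only one. These blocks overlap, and every fragment of length at most $2W$ lies in one of them. The proof above shows that all but $O(z)$ of them are copies too. Every block has $O(1)$ sub-blocks.

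Next, we split forests along the blocks. Let $g$ be a block of positive level. A parenthesis of $g$ is *exposed* if its mate is not in the same sub-block. A position of $g$ is *marked* if it is an endpoint of a sub-block or is adjacent to an exposed parenthesis. A *piece* of $g$ is a balanced fragment of $g$ with both endpoints marked.

**Lemma 6.2.**

1. *A block has $O(h)$ pieces. They are determined by its content and its division into sub-blocks.*
2. *If $s(v)\le W$, then the forest of children of $v$ is a piece of some block.*
3. *A nonempty piece is either a concatenation of two nonempty pieces or a tree whose forest of children is a piece. This decomposition can be found in $O(h+\log W)$ time.*

*Proof.* Each sub-block has at most $2h$ exposed parentheses, so there are $O(h)$ marked positions. A piece is a sequence of consecutive siblings. Among the boundaries between the siblings of one list, only $O(1)$ are marked: the two ends of the list, the sub-block endpoints, and the ends of siblings that straddle a sub-block endpoint. This proves the first claim.

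For the second, take a block of the lowest level that contains $v$. Both parentheses of $v$ are exposed in it.

For the third, let $H$ be a piece of $g$. If $H$ lies in a sub-block $g'$, then it is a piece of $g'$, because positions of $g'$ that are marked in $g$ are also marked in $g'$. After descending, we may assume that a sub-block endpoint $i$ lies strictly inside $H$.

If $H$ is a single tree, its root has exposed parentheses, and so its children form a piece. Otherwise, we split $H$ at $i$ if $i$ is between two of its trees. If not, we split at an end of the tree that straddles $i$. We find that tree by climbing from $i$. ∎

## 7 Boxes of Small Excess

**Proposition 7.1.** *After $O((|X|+|Y|)\log n)$ preprocessing time, we can answer the following requests. Given $(u,v)$ with $s(u),s(v)\le W$ and $|u^--v^-|\le k$, return a value $\mathsf{Low}(u,v)\ge w(u,v)$ that equals $w(u,v)$ if $w(u,v)\le|\delta|+4h$. Any $q$ requests take $O(q\log^2n+h^8k^2\log^3n)$ time in total.*

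We handle $\delta\ge0$. Requests with $\delta<0$ are served by the same structure with $F$ and $G$ exchanged.

Let $H$ be a balanced fragment of $Y$. An *embedding* of $X[p..x)$ in $H$ is an alignment between $H$ and the nodes that have both parentheses in $X[p..x)$. Its *loss* is the number of parentheses of $X[p..x)$ that do not belong to aligned nodes, plus the number of aligned pairs with different labels. Unaligned nodes of $H$ are free. Define

$$R(H,p,e)=\max\{x: X[p..x)\text{ has an embedding in }H\text{ with loss at most }e\}.$$

Clearly, $p\le R(H,p,e)\le p+|H|+e$. The difference $R(H,p,e)-p$ depends only on $e$, the content of $H$, and the content of $X[p..p+|H|+e)$, truncated at the end of $X$.

Restricting an embedding to a prefix or suffix does not increase its loss, provided that no aligned node straddles the cut. In particular, the forest of children of $u$ embeds in $H$ with loss at most $e$ exactly when $R(H,\mathsf{op}(u)+1,e)\ge\mathsf{cl}(u)$.

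If $H$ is the forest of children of $v$, the cost of such an embedding, viewed as an alignment, is its loss plus $\delta$. So we find the least feasible $e\le4h$ by binary search and return $\mathsf{Low}(u,v)=[\text{labels differ}]+\delta+e$. If there is no feasible $e$, we return $\infty$.

**Lemma 7.2.** *The values of $R$ satisfy the following rules.*

1. *If $H$ is empty, then $R(H,p,e)=\min(|X|,p+e)$.*
2. *If $H=H_1H_2$ with both parts balanced, then $R(H,p,e)$ is the maximum of $R(H_2,m,e-e_1)$. Here $e_1\in[0..e]$, and $m$ is either $m^*=R(H_1,p,e_1)$ or a position $\mathsf{op}(u)\ge p$ for a node $u$ that straddles $m^*$.*
3. *If $H$ is a tree with root label $\alpha$ and forest of children $H'$, then $R(H,p,e)$ is the maximum of $R(H',p,e)$ and the values $\min(|X|,\mathsf{cl}(u)+1+e-e'')$. Here $u$ and $e'\ge0$ satisfy $\mathsf{op}(u)\ge p$, $R(H',\mathsf{op}(u)+1,e')\ge\mathsf{cl}(u)$, and*
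$$e'':=\mathsf{op}(u)-p+[\text{the label of }u\text{ is not }\alpha]+e'\le e.$$

*Proof.* The first rule is clear. For the third, either the root of $H$ is unaligned, or it is aligned with some $u$. In the latter case, all other aligned nodes descend from $u$, and all parentheses outside its subtree are lost.

For the second rule, we first check that every candidate is attainable. Let $u$ straddle $m^*$ with $\mathsf{op}(u)\ge p$. No node contained in $X[p..m^*)$ straddles $\mathsf{op}(u)$, since it would contain $u$. So $X[p..\mathsf{op}(u))$ also embeds in $H_1$ with loss at most $e_1$. We join this embedding with one in $H_2$.

Conversely, take an embedding of $X[p..x)$ in $H$ with loss at most $e$. Choose a position $m_0$ that separates the nodes aligned into $H_1$ from those aligned into $H_2$. Let $e_1$ be the loss before $m_0$, so that $m^*\ge m_0$. If $m^*\ge x$, the candidate $m=m^*$ suffices.

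Otherwise, let $m$ be the opening position of the outermost node that is aligned into $H_2$ and straddles $m^*$. If there is no such node, let $m=m^*$. Then $m\ge m_0$, and no node aligned into $H_2$ straddles $m$. Hence $X[m..x)$ embeds in $H_2$ with loss at most $e-e_1$. ∎

**Proof of Proposition 7.1.** We evaluate $R$ on pieces, using Lemmas 6.2 and 7.2. We memoize $R-p$ in a balanced search tree. The key consists of $e$ and the names of $H$ and $X[p..p+|H|+e)$. Each new key makes $O(h^2)$ calls on shorter pieces and costs $O(h^2\log n)$ time. It remains to count the keys.

A call $(H',p',e')$ made by $(H,p,e)$ has $H'$ inside $H$, and it satisfies $p\le p'$ and $p'+|H'|+e'\le p+|H|+e$. Each request has $|\mathsf{op}(u)-\mathsf{op}(v)|\le2k+h$. Every call therefore concerns a piece of a block $g$ that starts at a position $l$ with $|l-p|\le W_1$, for a fixed $W_1=O(W)$. We choose $W_1$ large enough to bound all offsets of phrases and shifts of copies as well.

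Fix a level $t$, and let $\lambda=O(8^t+h)$ exceed the length of every block at this level by at least $4h$. The *type* of a pair $(g,p)$ with $|l-p|\le W_1$ consists of the content of $g$, its division into sub-blocks, and the content of $X[p..p+\lambda)$. By Lemma 6.2, each type accounts for $O(h^2)$ keys.

To count types, we repeatedly move back whichever of $g$ and $p$ is ahead:

- If $l\ge p$ and $g$ is a copy, replace $g$ by the block it repeats.
- If $l<p$ and $X[p..p+\lambda)$ lies inside one phrase, decrease $p$ by the offset of that phrase.

Both moves preserve the type and the inequality $|l-p|\le W_1$, and they decrease $l+p$. So each type has a representative on which no move applies. There are two kinds of such representatives.

- The block $g$ is not a copy. This gives $O(z)$ choices of $g$, each with $O(W)$ choices of $p$.
- The position $p$ is within $\lambda$ of the end of a phrase. This gives $O(z\lambda)$ choices of $p$, each with $O(W/8^t)$ choices of $g$.

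Summing over the levels gives $O(zW(h+\log W))$ types. The time spent on all keys is therefore

$$O\big(zW(h+\log W)\cdot h^2\cdot h^2\log n\big)=O(h^8k^2\log^3n).$$

In addition, each request performs $O(\log n)$ lookups. ∎

## 8 Main Algorithm

### 8.1 Budgets from the Prefix Table

The first lemma tells us how large a budget a box can need.

**Lemma 8.1.** *If $M$ is an optimal alignment for some cell and $(u,v)\in M$, then $a_M(u,v)\le P(u,v)+2h$.*

*Proof.* Replace the pairs of $M$ up to $(u,v)$ by an optimal alignment for the cell $(u,v)$. Drop the fewer than $h$ pairs that involve proper ancestors of $u$, which are exactly those involving proper ancestors of $v$.

Each remaining later pair follows all of the first $u$ and the first $v$ nodes, in both preorder and postorder. So the result is an alignment. Its cost is at most $\mathrm{cost}(M)-a_M(u,v)+P(u,v)+2h$, and it cannot be below $\mathrm{cost}(M)$. ∎

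The second lemma bounds all these budgets together. Define

$$e^*(u,v)=P(u,v)-P(u^-,v^-)-|\delta|.$$

**Lemma 8.2.** *The sum of $(|\delta|+e^*)\,e^*$ over all pairs with $P(u,v)\le k+2$ and $e^*\ge1$ is $O(h^2k^2)$.*

*Proof.* For $|d|\le c\le k+2$, consider the first cell on diagonal $d$ with $P>c$, if one exists. There are $O(k^2)$ such pairs $(c,d)$, and each cell lies in at most $h^2$ boxes. It suffices to show that the box of $(u,v)$ contains this cell for $\Omega((|\delta|+e^*)e^*)$ pairs $(c,d)$.

By symmetry, assume $\delta\ge0$. Put $p=P(u^-,v^-)$ and $d_0=v^--u^-$. Fact 3.1(1) gives $e^*\le2s(u)$. For each integer $t\in[-e^*/4,\delta]$, diagonal $d_0+t$ therefore crosses the box. It enters from $(u^-,v^-+t)$ if $t\ge0$, and from $(u^-+|t|,v^-)$ otherwise. At that cell, $P\le p+|t|$.

The diagonal later visits $(u,v-\delta+t)$, where $P\ge P(u,v)-(\delta-t)=p+e^*+t$. So the first cell with $P>c$ lies in the box for every $c\in[p+|t|..p+e^*+t)$. There are at least $e^*/2$ such values of $c$ and at least $\delta+e^*/4$ values of $t$. ∎

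### 8.2 The Algorithm

Apply Proposition 5.1 and prepare the structure of Proposition 7.1. Run Waves$(F,G,\Omega_k)$, which we call the *top-level run*. Return the least cost at which $(n_F,n_G)$ is reached, or $\infty$ if it is not reached.

All queries, at every depth of the recursion, go to the oracle below. Its variable $c$ is always the current wave of the top-level run. Let $P_c(x,y)$ be the least $j<c$ at which the top-level run reaches $(x,y)$, or $c$ if there is none. It is found by binary search.

> **Oracle$(u,v)$**
>
> 1. Set $\kappa=\min(c,P_c(u,v)+2h)$ and $\beta=\kappa-P_c(u^-,v^-)$.
> 2. If $\beta<\max(1,|\delta|)$, return $\infty$.
> 3. If $\beta-|\delta|\le4h$ and $s(u),s(v)\le W$, return $\mathsf{Low}(u,v)$.
> 4. If an answer is stored for $(u,v,\kappa)$, return it.
> 5. Run Waves on the forests of children of $u$ and $v$, with domain $\Omega(\delta,\beta)$. Store and return $[\text{labels differ}]$ plus the least cost at which the last cell is reached, or $\infty$ if it is not reached.

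Nested queries concern smaller subtrees, so the recursion terminates. Every answer is at least $w(u,v)$, by induction and Lemma 4.1(1). After Step 2, we have $P_c(u^-,v^-)<c\le k$. Hence $|u^--v^-|\le k$, as Proposition 7.1 requires.

**Lemma 8.3.** *For every $c\le k$, the top-level run reaches a cell at cost $c$ if and only if its value of $P$ is at most $c$.*

*Proof.* One direction is Lemma 4.1(1). For the other, use induction on $c$. By the induction hypothesis, $P_{c'}=\min(c',P)$ for all $c'\le c$. Let $M$ be an optimal alignment for a cell with $P=c$.

We claim that a query for $(u,v)\in M$, issued at any depth during a top-level wave $c'\in[a_M(u,v)..c]$, gets an answer at most $w_M(u,v)$. The lemma follows from this claim and Lemma 4.1(2).

We prove the claim by induction on $s(u)$. Write $a=a_M(u,v)$. Lemma 8.1 gives $\kappa=\min(c',P(u,v)+2h)\ge a$. Also, $P(u^-,v^-)\le a-w_M(u,v)$. Hence

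$$\beta\ge w_M(u,v)\ge w(u,v)\ge\max(1,|\delta|),$$

and Step 2 does not apply. If Step 3 applies, then $w(u,v)\le|\delta|+4h$, and the answer is exact.

Otherwise, the answer comes from a run with domain $\Omega(\delta,\beta)$. That run took place during a top-level wave $c''$ with $a\le\kappa\le c''\le c'$. Each pair of $M$ between the two forests of children has $a_M\le a\le c''$, so the claim applies to its queries in that run. The restriction of $M$ to these forests costs at most $\beta$. By Lemma 4.1(2), the run reaches its last cell at the cost of that restriction. The answer is thus at most $w_M(u,v)$. ∎

**Proof of Theorem 1.1.** Correctness follows from Proposition 5.1 and Lemma 8.3. For the running time, we bound the total size of the domains in Step 5.

*Each box is run $O(h)$ times.* Consider a query $(u,v)$ issued during top-level wave $c$. If it comes from the top-level run, then $P(u-1,v-1)\le c$. Otherwise, it comes from the run of some box $(u_1,v_1)$ with parameters $\kappa_1,\beta_1$. That run has reached the cell corresponding to $(u-1,v-1)$ at cost at most $\beta_1$, and so

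$$P(u-1,v-1)\le P(u_1^-,v_1^-)+\beta_1=\kappa_1\le c.$$

In both cases, $P(u,v)\le c+2\le k+2$. Therefore $\kappa\in[P(u,v)-2..P(u,v)+2h]$, which leaves $O(h)$ values.

*Runs with $\beta-|\delta|>4h$.* Since $\beta-|\delta|\le e^*+2h$, we have $e^*>2h$ and $\beta-|\delta|<2e^*$. The domain has size $O((|\delta|+e^*)e^*)$. By Lemma 8.2, all such domains have total size $O(h^3k^2)$.

*Runs with $\beta-|\delta|\le4h$.* Each domain has size $O(hk)$, and one of the two subtrees has more than $W$ nodes. By symmetry, suppose that $s(u)>W$.

The encoding of a tree has no period shorter than itself, because its proper prefixes have more opening than closing parentheses and its proper suffixes have fewer. So $u$ does not lie inside one phrase. It straddles the end of a phrase, which leaves at most $zh$ choices of $u$.

Given $u$, we have $|u-v|\le P(u,v)\le k+2$ and $s(v)>W-k\ge2k+4$. The subtree of $v$ thus contains the node $u-k-2$ of $G$, which leaves at most $h$ choices of $v$. These domains have total size $O(zh^2\cdot h\cdot hk)=O(h^6k^2\log n)$.

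By Lemma 4.2, all runs together make $q=O(h^8k^2\log n)$ queries. Each takes $O(\log n)$ time apart from nested runs and calls to $\mathsf{Low}$. By Proposition 7.1, those calls take $O(h^8k^2\log^3n)$ time in total. The preprocessing takes $O((n+hk^2)\log n+h^3k^2)$ time, which completes the bound. ∎

## 9 Conclusion

On forests of subpolynomial height, bounded tree edit distance has the same complexity as bounded string edit distance, up to subpolynomial factors. We have not tried to optimize the factor $h^8$, and its true exponent is open.

The main remaining question is the exponent of $k$ for arbitrary height. There, the slack $2h$ in Lemma 8.1 can exceed $k$, so the prefix table no longer restricts the budgets. It would also be interesting to extend our bound to small integer weights, as [GK25] does for strings.
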